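\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,tipa}
\usepackage[linktocpage]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tho}{\text{\rm\textthorn}}
\newcommand{\edt}{\eth}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Bform}{\mathfrak B}
\newcommand{\bTheta}{\boldsymbol\Theta}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\RePart}{Re}
\DeclareMathOperator{\ImPart}{Im}

\title[Conserved tensors from the Teukolsky-Starobinsky identities]{Conserved tensors for Maxwell fields and linearized gravity from the Teukolsky-Starobinsky identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

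\begin{document}

\begin{abstract}
Andersson, B\"ackdahl and Blue found a higher-order conserved stress-energy tensor for Maxwell fields on four-dimensional spacetimes with a valence $(2,0)$ Killing spinor and aligned matter. In this paper we extend their result in three directions. First, we remove the aligned matter condition, by means of an explicit tensor which is also trace-free and conformally covariant. Second, we treat forms of any degree in any dimension, on backgrounds which include the Myers-Perry black holes. Third, we construct the corresponding tensor for linearized gravity on Kerr. It is symmetric, conserved and gauge invariant, it depends only on the two Teukolsky scalars, and it can be chosen trace-free. Its flux for an outgoing mode is a universal multiple of the energy flux times the derivative of the squared Teukolsky-Starobinsky constant with respect to the separation constant. The main tool is variation of the action for the Teukolsky-Starobinsky identities with respect to the metric.
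\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Carter's discovery of a fourth constant of motion for geodesics in the Kerr spacetime was soon traced by Walker and Penrose \cite{WP} to the existence of a Killing spinor. The same object governs fields on Kerr. The two extreme components of a Maxwell field, or of the linearized Weyl tensor, solve Teukolsky's decoupled wave equations \cite{Teu}. They are linked to one another by the Teukolsky-Starobinsky identities (TSI) \cite{TP}.

It is natural to ask whether these components have a stress-energy tensor of their own. A conserved symmetric tensor carries more structure than a conserved current. Its contraction with an arbitrary vector field is a current whose divergence is algebraic in the deformation tensor of that field, which is the starting point of the multiplier method. A tensor built from the extreme components also ignores the stationary Coulomb field.

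\subsection{Earlier work}
For the Maxwell field, the question was answered by Andersson, B\"ackdahl and Blue \cite{ABB:spin,ABB:tensor}. They found a conserved tensor $V_{ab}$, recalled in section \ref{sec:prel}, and used a variant of it to prove decay on Schwarzschild \cite{ABB:schw}. Their theorem concerns spin one in dimension four. It requires the Ricci tensor to be aligned with the Killing spinor, and $V_{ab}$ has non-zero trace.

Aksteiner, Andersson and B\"ackdahl \cite{AAB} later derived the covariant TSI for linearized gravity. Aksteiner and B\"ackdahl \cite{AB} showed that the TSI operators are formally self-adjoint, noted that self-adjointness leads to variational principles, and obtained a sixth order symmetry operator. T\'oth \cite{Toth} found Noether currents for pairs of Teukolsky equations. Grant and Flanagan \cite{GF1,GF2} constructed conserved currents for spins one and two from symmetry operators. Currents based on the separated TSI appear in the work of Shlapentokh-Rothman and Teixeira da Costa \cite{SRTdC}. These works provide currents. To our knowledge, neither a spin-2 counterpart of the tensor $V_{ab}$ nor the two extensions of the Maxwell theorem described below have been given before.

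\subsection{Results}
The guiding observation is that $V_{ab}$ is, up to a term with trivial Killing currents, the metric variation of the action for the TSI. This leads to the following results.
\begin{enumerate}
\item \emph{Every} spacetime with a valence $(2,0)$ Killing spinor carries a trace-free, conformally covariant, conserved tensor $W_{ab}$ for the Maxwell field (Theorem \ref{thm:maxwell}). If the matter is aligned, its Killing currents are equivalent to those of $V_{ab}$.
\item The tensor $V_{ab}$ extends to $p$-form fields in dimension $n$, for all $p$ and $n$, given a closed conformal Killing-Yano 2-form whose divergence is a Killing field (Theorem \ref{thm:forms}).
\item Linearized gravity on Kerr admits a gauge invariant, symmetric, conserved tensor $\Tcal_{ab}$ arising from the TSI (Theorem \ref{thm:gravity}). We find its Killing currents in closed form, and prove that the energy current is non-trivial by computing its flux (Proposition \ref{prop:flux}).
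\end{enumerate}
The difficulty in the last case is that the spin-2 TSI involve the Killing spinor explicitly, so their action is at first defined only for type D metrics. We extend it to all nearby metrics by using the simple eigenvalue of the Weyl spinor.

All these results are exact local conservation laws. We do not prove coercivity of the associated energies, or any decay estimate. For the present state of the stability problem, see \cite{Szeftel}.

\subsection*{Overview of this paper}
Section \ref{sec:prel} fixes conventions and recalls the known results that we use. Section \ref{sec:maxwell} removes the aligned matter condition, and section \ref{sec:forms} deals with higher dimensions. Linearized gravity is the subject of section \ref{sec:gravity}.

\section{Preliminaries}\label{sec:prel}

We follow the conventions of Penrose and Rindler \cite{PR}. The signature is $+---$, and the Ricci tensor is $R_{ab}=6\Lambda g_{ab}-2\Phi_{ab}$. A dot denotes a first variation, and indices on $\dot g_{ab}$ are raised with $g^{ab}$. Thus
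\begin{equation}\label{eq:Ricdot}
\dot R_{ab}=\half\square\dot g_{ab}+\half\nabla_a\nabla_b\dot g^c{}_c-\nabla^c\nabla_{(a}\dot g_{b)c}.
\end{equation}
We write $\simeq$ for equality of scalars up to a divergence.

\subsection{Conserved currents}
A concomitant is a covariant, local differential expression in the fields. The order of a quadratic concomitant is the total number of derivatives on its two factors. A current is \emph{trivial} if it equals $\nabla^bQ_{ba}$ for a 2-form concomitant $Q_{ab}$. We write $J_a\sim J'_a$ if $J_a-J'_a$ is trivial.

\begin{lemma}[Wald \cite{Wald:closed}]\label{lem:wald}
Let $N^a[Y]$ be a linear differential operator acting on vector fields $Y^a$, with coefficients locally constructed from some fixed fields. If $\nabla_aN^a[Y]=0$ for all $Y^a$, then $N_a[Y]=\nabla^bQ_{ba}[Y]$, where the 2-form $Q_{ab}[Y]$ is locally constructed from $Y^a$ and the same fields.
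\end{lemma}

\subsection{Killing spinors and the tensor $V_{ab}$}
A valence $(2,0)$ Killing spinor is a symmetric spinor with $\nabla_{(A|A'|}\kappa_{BC)}=0$. Put $\xi_{AA'}=\nabla^B{}_{A'}\kappa_{AB}$. In any spacetime one has, see \cite[\S 3.2]{ABB:spin},
\begin{equation}\label{eq:kappa}
\nabla_{AA'}\kappa_{BC}=-\tfrac23\epsilon_{A(B}\xi_{C)A'},\qquad
\nabla_{(A}{}^{(A'}\xi_{B)}{}^{B')}=-3\Phi_{(A}{}^{CA'B'}\kappa_{B)C}.
\end{equation}
The \emph{aligned matter condition} is the vanishing of the last expression.

For any symmetric spinor $\Theta_{AB}$, define
\begin{align*}
\eta_{AA'}&=\nabla^B{}_{A'}\Theta_{AB}, & \varpi_{AB}&=\nabla_{(A}{}^{A'}\eta_{B)A'},\\
\sigma_{A'B'}&=\nabla^A{}_{(A'}\eta_{|A|B')}, & P_{ab}&=\Theta_{AB}\bar\Theta_{A'B'}.
\end{align*}
The tensor $P_{ab}$ is real, symmetric and trace-free, and
\begin{equation}\label{eq:deta}
2\nabla_{[a}\eta_{b]}=-\varpi_{AB}\bar\epsilon_{A'B'}-\sigma_{A'B'}\epsilon_{AB}.
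\end{equation}
As in \cite[\S 6.1]{ABB:spin}, we set
\begin{equation}\label{eq:X}
X_{ab}=\eta_{(a}\bar\eta_{b)}-\half g_{ab}\eta^c\bar\eta_c
+\half\varpi_{AB}\bar\Theta_{A'B'}+\half\Theta_{AB}\bar\varpi_{A'B'}.
\end{equation}

Given a Maxwell field, $\nabla^A{}_{A'}\phi_{AB}=0$, we shall take
\begin{equation}\label{eq:Theta}
\Theta_{AB}=-2\kappa_{(A}{}^C\phi_{B)C}.
\end{equation}
Where $\kappa_{AB}=-2\kappa_1o_{(A}\iota_{B)}$, the components of $\Theta_{AB}$ are $(-2\kappa_1\phi_0,0,2\kappa_1\phi_2)$. The result of \cite{ABB:spin,ABB:tensor} is as follows. Under the aligned matter condition, $\sigma_{A'B'}=0$ and $\varpi_{AB}=\frac23\hat\Lie_\xi\phi_{AB}$, where $\hat\Lie_\xi$ is the spinorial Lie derivative. In that case $X_{ab}$ is conserved, and it is denoted $V_{ab}$.

\subsection{The Kerr spacetime}
We consider the exterior of a Kerr black hole, with $M>0$ and $|a|\le M$. In Boyer-Lindquist coordinates, let
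\[
\zeta=r-ia\cos\theta,\qquad \Sigma=|\zeta|^2,\qquad \Delta=r^2-2Mr+a^2 .
\]
In a principal tetrad $(l^a,n^a,m^a,\bar m^a)$ one has $\Psi_2=-M\zeta^{-3}$. The Killing spinor $\kappa_{AB}=\frac23\zeta o_{(A}\iota_{B)}$ gives $\xi^a=(\partial_t)^a$.

We use the GHP operators $\tho,\tho',\edt,\edt'$ of \cite{GHP}. For scalars $f$ of the appropriate weights,
\[
\nabla_a(fl^a)=(\tho-\rho-\bar\rho)f,\qquad \nabla_a(fm^a)=(\edt-\tau-\bar\tau')f.
\]
On Kerr, $\tho\zeta=-\rho\zeta$ and $\edt\zeta=-\tau\zeta$, together with the primed equations. Hence
\begin{equation}\label{eq:GHPdiv}
\nabla_a(\Sigma^{-1}fl^a)=\Sigma^{-1}\tho f,\qquad \nabla_a(\Sigma^{-1}fm^a)=\Sigma^{-1}\edt f,
\end{equation}
and the primed versions hold as well.

\section{Maxwell fields without aligned matter}\label{sec:maxwell}

In this section we impose no condition on the curvature. The first step is to see what becomes of the TSI, $\sigma_{A'B'}=0$. The new term turns out to depend on the Maxwell field only through $\Theta_{AB}$.

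\begin{lemma}\label{lem:TSI1}
Let $\kappa_{AB}$ be a Killing spinor and $\phi_{AB}$ a Maxwell field. Then the spinor \eqref{eq:Theta} satisfies
\begin{equation}\label{eq:TSI1}
\sigma_{A'B'}+\Phi^{AB}{}_{A'B'}\Theta_{AB}=0 .
\end{equation}
\end{lemma}
\begin{proof}
With $f=\kappa^{AB}\phi_{AB}$, we have $\Theta_{AB}=-2\kappa_A{}^C\phi_{BC}-\epsilon_{AB}f$. The Maxwell equation and the first equation in \eqref{eq:kappa} give
\[
\eta_{AA'}=\nabla_{AA'}f-\tfrac23\xi^B{}_{A'}\phi_{AB}.
\]
The gradient does not contribute to $\sigma_{A'B'}$. By the Maxwell equation, neither does the term where the derivative falls on $\phi_{AB}$. The second equation in \eqref{eq:kappa} now yields
\[
\sigma^{A'B'}=-\tfrac23\phi^{AB}\nabla_{(A}{}^{(A'}\xi_{B)}{}^{B')}
=2\Phi^{ABA'B'}\kappa_A{}^C\phi_{BC}=-\Phi^{ABA'B'}\Theta_{AB}.\qedhere
\]
\end{proof}

The operator in \eqref{eq:TSI1} is a known one, namely Branson's conformally covariant operator on 2-forms \cite{Branson}. The Lagrangian
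\begin{equation}\label{eq:L1}
L=\eta^a\bar\eta_a+\Phi^{ab}P_{ab}
\end{equation}
is that of the conformal antisymmetric tensor field, whose stress-energy tensor has been studied in field theory, cf. \cite{AC,Erd}. We derive the properties we need.

\begin{lemma}\label{lem:action}
The Euler-Lagrange equation of $L$ is \eqref{eq:TSI1}. Under $\hat g_{ab}=\Omega^2g_{ab}$ and $\hat\Theta_{AB}=\Theta_{AB}$, one has $\Omega^4\hat L\simeq L$.
\end{lemma}
\begin{proof}
Integration by parts gives $\eta^a\bar\eta_a\simeq\sigma^{A'B'}\bar\Theta_{A'B'}$. The polarized form of this identity proves the first claim.

For the second, let $\Upsilon_a=\nabla_a\log\Omega$. Then $\Omega\hat\eta_{AA'}=\eta_{AA'}+\Upsilon^B{}_{A'}\Theta_{AB}$, and $\hat\Phi_{ab}$ is the trace-free part of $\Phi_{ab}-\nabla_a\Upsilon_b+\Upsilon_a\Upsilon_b$. We also have
\begin{equation}\label{eq:divP}
\nabla^bP_{ab}=\eta_A{}^{B'}\bar\Theta_{A'B'}+\Theta_{AB}\bar\eta^B{}_{A'}.
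\end{equation}
It follows that
\[
\Omega^4\hat L=L-\Upsilon^a\nabla^bP_{ab}-\Upsilon^a\Upsilon^bP_{ab}+P^{ab}(\Upsilon_a\Upsilon_b-\nabla_a\Upsilon_b)=L-\nabla^b(\Upsilon^aP_{ab}).\qedhere
\]
\end{proof}

Now define
\begin{subequations}\label{eq:W}
\begin{align}
W_{ab}&=X_{ab}+\tfrac14E_{ab}+3\Lambda P_{ab}-\Phi_{(a}{}^cP_{b)c},\\
E_{ab}&=2\nabla^c\nabla_{(a}P_{b)c}-\square P_{ab}-g_{ab}\nabla^c\nabla^dP_{cd}.
\end{align}
\end{subequations}
We regard $S=\int L\,d\mu$ as a functional of the metric and of the 2-form $\bTheta_{ab}=\Theta_{AB}\bar\epsilon_{A'B'}$, which is constrained to be anti-self-dual for that metric.

\begin{lemma}\label{lem:hilbert}
If $\Theta_{AB}$ solves \eqref{eq:TSI1}, then $W^a{}_a=0$. Further, for every compactly supported variation respecting the constraint,
\begin{equation}\label{eq:Sdot}
\dot S=\int W^{ab}\dot g_{ab}\,d\mu .
\end{equation}
\end{lemma}
\begin{proof}
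The divergence of \eqref{eq:divP} is
\[
\nabla^a\nabla^bP_{ab}=2\RePart(\sigma^{A'B'}\bar\Theta_{A'B'})-2\eta^a\bar\eta_a=-2L .
\]
Thus $E^a{}_a=4L$, and $W^a{}_a=-\eta^a\bar\eta_a+L-\Phi^{ab}P_{ab}=0$.

Since $\Theta_{AB}$ is a critical point, $\dot S$ depends only on $\dot g_{ab}$, and we may choose the accompanying variation of $\bTheta_{ab}$ as we like. If $\dot g_{ab}$ is pure trace, both sides of \eqref{eq:Sdot} vanish, the left one by Lemma \ref{lem:action}. We may therefore assume that $\dot g_{ab}$ is trace-free, so that $d\mu$ does not vary.

Move each vector of an orthonormal frame by $\dot e^a=-\half\dot g^a{}_be^b$, and keep the frame components of $\bTheta$ fixed. The variation of $\bTheta^{ab}$ is then
\[
s^{ab}=-\dot g^{[a}{}_c\bTheta^{|c|b]},
\]
which is self-dual because $\dot g_{ab}$ is trace-free. As $\eta^a=-\nabla_b\bTheta^{ab}$ involves only the volume form, $\dot\eta^a=-\nabla_bs^{ab}$. By the conjugate of \eqref{eq:deta},
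\[
\dot\eta^a\bar\eta_a\simeq s^{ab}\nabla_b\bar\eta_a
=\half s^{ab}\epsilon_{AB}\bar\varpi_{A'B'}=\half\dot g^{ab}\Theta_{AB}\bar\varpi_{A'B'}.
\]
Hence the variation of $g_{ab}\eta^a\bar\eta^b$ is $\dot g^{ab}X_{ab}$, up to a divergence.

The second term in $L$ equals $-\half R_{ab}P^{ab}$, and the variation of $P^{ab}$ is $-\dot g^{(a}{}_cP^{b)c}$. By \eqref{eq:Ricdot}, this term contributes
\[
-\half\dot R_{ab}P^{ab}+\half\dot g^{ab}R_{ac}P_b{}^c
\simeq\dot g^{ab}\bigl(\tfrac14E_{ab}+3\Lambda P_{ab}-\Phi_{ac}P_b{}^c\bigr).
\]
The two contributions add up to \eqref{eq:Sdot}.
\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:maxwell}
Let $(\Mcal,g_{ab})$ be any four-dimensional spacetime with a valence $(2,0)$ Killing spinor $\kappa_{AB}$, and let $\phi_{AB}$ be a Maxwell field. The real symmetric tensor $W_{ab}$ given by \eqref{eq:Theta} and \eqref{eq:W} has the following properties.
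\begin{enumerate}
\item $\nabla^aW_{ab}=0$ and $W^a{}_a=0$. In particular, $W_{ab}\nu^b$ is conserved for every conformal Killing field $\nu^a$.
\item Under $\hat g_{ab}=\Omega^2g_{ab}$, $\hat\kappa_{AB}=\Omega^2\kappa_{AB}$, $\hat\phi_{AB}=\Omega^{-1}\phi_{AB}$, one has $\hat W_{ab}=\Omega^{-2}W_{ab}$.
\item Where $\kappa_{AB}$ has two distinct principal spinors, $W_{ab}$ depends only on the extreme components $\phi_0,\phi_2$.
\item If the aligned matter condition holds, then $W_{ab}\nu^b\sim V_{ab}\nu^b$ for every Killing field $\nu^a$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:TSI1}, we may apply Lemma \ref{lem:hilbert}. The action is invariant under the flow of a compactly supported vector field $Y^a$, so $\int W^{ab}\nabla_aY_b\,d\mu=0$. This proves (1).

The rescaling in (2) leaves $\Theta_{AB}$ unchanged. By Lemma \ref{lem:action}, the variation $\dot g_{ab}$ of $g_{ab}$ and the variation $\Omega^2\dot g_{ab}$ of $\hat g_{ab}$ give the same $\dot S$. Then \eqref{eq:Sdot} gives $\Omega^2\hat W_{ab}=W_{ab}$. Point (3) holds because $W_{ab}$ is a concomitant of $\Theta_{AB}$.

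For (4), let
\[
Q_{ca}=2\nu^b\nabla_{[a}P_{c]b}+2\nu_{[c}\nabla^dP_{a]d}+2P_{b[a}\nabla_{c]}\nu^b .
\]
In $\nabla^cQ_{ca}$, the terms with one derivative on $P_{ab}$ cancel by Killing's equation. What remains is
\[
\nu^b\bigl(\nabla^c\nabla_aP_{bc}+\nabla_b\nabla^cP_{ac}-\square P_{ab}-g_{ab}\nabla^c\nabla^dP_{cd}\bigr)
+P_{ab}\square\nu^b-P^{bc}\nabla_c\nabla_a\nu_b .
\]
Commute the derivatives in the second term. The resulting Riemann term cancels the last term above. The resulting Ricci term equals $P_{ab}\square\nu^b=P_a{}^bR_{bc}\nu^c$. Thus $\nabla^cQ_{ca}=E_{ab}\nu^b+2P_a{}^bR_{bc}\nu^c$, and so
\[
(W_{ab}-X_{ab})\nu^b=\tfrac14\nabla^cQ_{ca}+P_{[a}{}^c\Phi_{b]c}\nu^b .
\]
The two spinor parts of the 2-form $P_{[a}{}^c\Phi_{b]c}$ contain the factor $\Phi^{AB}{}_{A'B'}\Theta_{AB}$ and its conjugate, respectively. With aligned matter this factor vanishes, and $X_{ab}=V_{ab}$.
\end{proof}

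\begin{remark}
\begin{enumerate}
\item Like $V_{ab}$, the tensor $W_{ab}$ has order two. Unlike $V_{ab}$, it contains terms with both derivatives on the same factor, as does the trace-free stress-energy tensor of the conformal scalar field.
\item Theorem \ref{thm:maxwell} covers many spacetimes excluded by the aligned matter condition. It applies to every metric conformal to Kerr, and to every spherically symmetric spacetime, for example that of Vaidya. It also applies to the Ovcharenko-Podolsk\'y black holes with non-aligned electromagnetic field, whose conformal Killing-Yano tensor is given in \cite{GKOP}.
\end{enumerate}
\end{remark}

\section{Forms in arbitrary dimension}\label{sec:forms}

In this section $(\Mcal,g_{ab})$ has dimension $n$ and any signature. We assume that it admits a 2-form $h_{ab}$ with
\begin{equation}\label{eq:CCKY}
\nabla_ch_{ab}=g_{ca}\xi_b-g_{cb}\xi_a,\qquad \nabla_{(a}\xi_{b)}=0 .
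\end{equation}
The Kerr-NUT-(A)dS spacetimes of all dimensions, including the Myers-Perry black holes, have this property \cite{FKK}. Such forms have been used to construct Debye potentials and symmetry operators, see \cite{BCK,HTY}.

Let $e^a$ and $i^a$ denote exterior and interior multiplication, so that $i^ae^b+e^bi^a=g^{ab}$. They are adjoint for the usual pointwise product $\langle\cdot,\cdot\rangle$ of forms. Write $d=e^a\nabla_a$ and $\delta=i^a\nabla_a$, and let
\[
H=h_{ab}e^ai^b,\qquad H_+=\half h_{ab}e^ae^b,\qquad H_-=\half h_{ab}i^ai^b .
\]

\begin{lemma}\label{lem:forms}
Let $F$ be a $p$-form with $dF=0$ and $\delta F=0$. Put $\Theta=HF$, $\alpha=1+n-2p$ and $\beta=1-n+2p$. Then
\begin{equation}\label{eq:formsTSI}
d\delta\Theta=\alpha\Lie_\xi F,\qquad \delta d\Theta=\beta\Lie_\xi F .
\end{equation}
\end{lemma}
\begin{proof}
The anticommutation relations give
\[
[e^c,H]=[i^c,H_+]=h^c{}_ae^a,\qquad [i^c,H]=[e^c,H_-]=h^c{}_ai^a .
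\]
By \eqref{eq:CCKY}, we have $\nabla_cH=e_ci_\xi-e_\xi i_c$, $\nabla_cH_+=e_ce_\xi$ and $\nabla_cH_-=i_ci_\xi$. On $q$-forms, $e^ci_c=q$ and $i^ce_c=n-q$. Using the field equations, we find
\begin{align*}
dHF&=h^c{}_ae^a\nabla_cF+p\,e_\xi F, & \delta H_+F&=h^c{}_ae^a\nabla_cF+(n-p-1)e_\xi F,\\
\delta HF&=h^c{}_ai^a\nabla_cF+(n-p)i_\xi F, & dH_-F&=h^c{}_ai^a\nabla_cF+(p-1)i_\xi F .
\end{align*}
Hence $\delta\Theta=dH_-F+\alpha i_\xi F$ and $d\Theta=\delta H_+F+\beta e_\xi F$. Apply $d$ to the first equation and $\delta$ to the second. The result follows from $di_\xi+i_\xi d=\Lie_\xi$ and, since $\xi^a$ is Killing, $\delta e_\xi+e_\xi\delta=\Lie_\xi$.
\end{proof}

For two forms $A,B$ of the same degree, let
\[
T_{ab}[A,B]=\langle i_{(a}A,i_{b)}B\rangle-\half g_{ab}\langle A,B\rangle,\qquad T_{ab}[A]=T_{ab}[A,A].
\]

\begin{theorem}\label{thm:forms}
Assume \eqref{eq:CCKY}, and let $F,\Theta,\alpha,\beta$ be as in Lemma \ref{lem:forms}. Then the symmetric tensor
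\begin{equation}\label{eq:Vn}
V^{(n,p)}_{ab}=\beta\,T_{ab}[\delta\Theta]+\alpha\,T_{ab}[d\Theta]+2\alpha\beta\,T_{ab}[\Theta,\Lie_\xi F]
\end{equation}
is conserved. It contains at most first derivatives of $F$, and depends on $F$ only through $\Theta$.
\end{theorem}
\begin{proof}
Since $e^ai_b\nabla_a=\nabla_b-i_bd$, every form $A$ satisfies
\[
\nabla^aT_{ab}[A]=\langle\delta A,i_bA\rangle-\langle A,i_bdA\rangle .
\]
The form $G=\Lie_\xi F$ is closed and co-closed. By \eqref{eq:formsTSI} and polarization,
\begin{gather*}
\nabla^aT_{ab}[\delta\Theta]=-\alpha\langle\delta\Theta,i_bG\rangle,\qquad
\nabla^aT_{ab}[d\Theta]=\beta\langle G,i_bd\Theta\rangle,\\
2\nabla^aT_{ab}[\Theta,G]=\langle\delta\Theta,i_bG\rangle-\langle G,i_bd\Theta\rangle .
\end{gather*}
These terms cancel in the divergence of \eqref{eq:Vn}. Finally, $\alpha+\beta=2$, so that $G=\half(d\delta+\delta d)\Theta$.
\end{proof}

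\begin{remark}
\begin{enumerate}
\item For $n=4$, $p=2$, let $h_{ab}$ and $F_{ab}$ be the real 2-forms with spinor parts $\kappa_{AB}$ and $\phi_{AB}$. Then \eqref{eq:Vn} equals $4V_{ab}$.
\item On a Myers-Perry spacetime, the Coulomb field $F=d\xi$ has $\Theta=0$, because $\nabla_\xi h=\Lie_\xi h=0$. It is therefore ignored by \eqref{eq:Vn}, as in four dimensions.
\item In Lorentzian signature, $T_{ab}[A]$ is a super-energy tensor, up to a sign depending on the parity of the degree \cite{Sen}. If $|n-2p|\le1$, then $\alpha,\beta\ge0$, and the first two terms of \eqref{eq:Vn} satisfy the dominant energy condition up to a common sign. If $|n-2p|=1$ the third term is absent, so this holds for the whole tensor. An example is the Maxwell field in five dimensions.
\end{enumerate}
\end{remark}

\section{Linearized gravity on Kerr}\label{sec:gravity}

Consider a real solution of the linearized vacuum Einstein equation on Kerr. Let $\dot\Psi_0,\dot\Psi_4$ be its extreme Weyl scalars, which are gauge invariant, and put
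\[
\varphi=(\varphi_0,\varphi_4)=(\zeta^4\dot\Psi_0,\zeta^4\dot\Psi_4).
\]
The TSI state that the two expressions
\begin{subequations}\label{eq:TSI2}
\begin{align}
\mathscr S_0[\varphi]&=\tho^4\varphi_4-\edt'^4\varphi_0+3M\bar\zeta^{-4}\,\overline{\Lie_\xi\varphi_0},\\
\mathscr S_4[\varphi]&=\tho'^4\varphi_0-\edt^4\varphi_4-3M\bar\zeta^{-4}\,\overline{\Lie_\xi\varphi_4}
\end{align}
\end{subequations}
vanish, see \cite{AAB} and \cite[(47), (48)]{WKD}. In a stationary tetrad, $\Lie_\xi=\partial_t$. The common sign of the two terms containing $M$ plays no role below.

\subsection{The action}
For pairs $\chi,\varphi$ with the GHP weights of $(\dot\Psi_0,\dot\Psi_4)$, define the real scalar
\[
\Bform(\chi,\varphi)=\Sigma^{-1}\RePart\bigl(\bar\chi_4\mathscr S_0[\varphi]+\bar\chi_0\mathscr S_4[\varphi]\bigr).
\]
For a GHP operator $D$, let
\[
[u,v]_D=uD^3v-(Du)D^2v+(D^2u)Dv-(D^3u)v,
\]
so that $D[u,v]_D=uD^4v-(D^4u)v$. Define the current
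\begin{align}\label{eq:w}
w^a[\chi,\varphi]=\Sigma^{-1}\RePart\Bigl(&l^a[\bar\chi_4,\varphi_4]_{\tho}+n^a[\bar\chi_0,\varphi_0]_{\tho'}
-\bar m^a[\bar\chi_4,\varphi_0]_{\edt'}-m^a[\bar\chi_0,\varphi_4]_{\edt}\nonumber\\
&+3M\zeta^{-4}\xi^a(\chi_4\varphi_0-\chi_0\varphi_4)\Bigr).
\end{align}
The following is an explicit form of the self-adjointness found in \cite{AB}.

\begin{lemma}\label{lem:green}
For all $\chi,\varphi$, one has $\Bform(\chi,\varphi)-\Bform(\varphi,\chi)=\nabla_aw^a[\chi,\varphi]$.
\end{lemma}
\begin{proof}
Any term under $\RePart$ may be replaced by its conjugate. Conjugation fixes $\tho,\tho'$ and exchanges $\edt,\edt'$. Hence $\Sigma$ times the left-hand side is the real part of
\[
\tho[\bar\chi_4,\varphi_4]_{\tho}+\tho'[\bar\chi_0,\varphi_0]_{\tho'}
-\edt'[\bar\chi_4,\varphi_0]_{\edt'}-\edt[\bar\chi_0,\varphi_4]_{\edt}
+3M\zeta^{-4}\Lie_\xi(\chi_4\varphi_0-\chi_0\varphi_4).
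\]
Now use \eqref{eq:GHPdiv}, together with $\nabla_a\xi^a=0$ and $\Lie_\xi\zeta=0$.
\end{proof}

Thus the TSI are the Euler-Lagrange equations of
\begin{equation}\label{eq:L2}
L=-\Bform(\varphi,\varphi).
\end{equation}
This is the spin-2 version of \eqref{eq:L1}. Indeed, the GHP form of $\sigma_{A'B'}$ in \cite[\S 6.2]{ABB:spin} shows that on Kerr, for $\Theta_{AB}$ without middle component, \eqref{eq:L1} has the same form up to a constant factor and a divergence. It has squares in place of fourth powers, and no term with $M$.

\subsection{The conserved tensor}

\begin{theorem}\label{thm:gravity}
On the Kerr spacetime there is a real symmetric tensor $\Tcal_{ab}$, which is a quadratic concomitant of $\dot\Psi_0,\dot\Psi_4$ and their conjugates, of order at most six, with the following properties for every solution of the linearized vacuum Einstein equation.
\begin{enumerate}
\item $\Tcal_{ab}$ is gauge invariant, and $\nabla^a\Tcal_{ab}=0$.
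\item For every Killing field $\nu^a$, one has $\Tcal^{ab}\nu_b\sim\half w^a[\varphi,\Lie_\nu\varphi]$, with $w^a$ given by \eqref{eq:w}.
\end{enumerate}
There is also a trace-free tensor with these properties, of order at most ten.
\end{theorem}
\begin{proof}
\emph{Step 1. Extension of the Lagrangian.}
On Kerr, the map $\omega_{AB}\mapsto\Psi_{AB}{}^{CD}\omega_{CD}$ has eigenvalues $-2\Psi_2,\Psi_2,\Psi_2$. The first is simple and non-zero, with eigenspinor $o_{(A}\iota_{B)}$. Let $g'$ be any metric whose 2-jet is close to that of Kerr. It need not be vacuum or algebraically special. Its Weyl spinor still has a simple eigenvalue, which we call $-2\Psi_2[g']$, and the eigenspinor still has two distinct principal spinors. These determine two null directions, and hence a tetrad up to GHP rescalings. Set
\[
\zeta=(-M/\Psi_2[g'])^{1/3},\qquad \Sigma=|\zeta|^2,\qquad
\xi_{AA'}=\RePart\,\nabla^B{}_{A'}\bigl(\tfrac23\zeta o_{(A}\iota_{B)}\bigr),
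\]
choosing the cube root and the order of the two directions by continuity. The directions and $\zeta$ are smooth functions of the 2-jet of $g'$. The whole construction commutes with diffeomorphisms close to the identity.

To have a field variable independent of the metric, let $Z_{abcd}$ be an arbitrary complex tensor, and put
\[
\varphi_0=Z_{abcd}l^am^bl^cm^d,\qquad \varphi_4=Z_{abcd}n^a\bar m^bn^c\bar m^d .
\]
For a vector field $Y^a$, let $\Lie_Y\varphi$ denote the same two components of $\Lie_YZ_{abcd}$. Using the GHP operators of $g'$ and its two null directions, \eqref{eq:TSI2} and \eqref{eq:L2} now define a scalar $L(g',Z)$. It has GHP weight zero, so it does not depend on the scaling of the tetrad. It is therefore a local, diffeomorphism covariant function of $(g',Z)$. At the Kerr metric it equals \eqref{eq:L2}.

\emph{Step 2. Definition of $\Tcal_{ab}$.}
We vary at the Kerr metric and at
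\[
Z_{abcd}=4\varphi_0\,\bar m_{[a}n_{b]}\bar m_{[c}n_{d]}+4\varphi_4\,l_{[a}m_{b]}l_{[c}m_{d]} .
\]
In this proof, $\dot g_{ab}$ is an arbitrary variation of the background, unrelated to the solution that defines $\varphi$. Let $\dot\varphi$ denote the two components of $\dot Z_{abcd}$ in the Kerr tetrad. Integrating by parts in $\dot g_{ab}$, and using Lemma \ref{lem:green} for $\dot Z_{abcd}$, we obtain
\begin{equation}\label{eq:firstvar}
(L\,d\mu)^{\displaystyle\cdot}=\Bigl(\Tcal^{ab}\dot g_{ab}+\nabla_a\vartheta^a[\dot g]-2\Bform(\dot\varphi,\varphi)-\nabla_aw^a[\varphi,\dot\varphi]\Bigr)d\mu .
\end{equation}
Here $\vartheta^a$ is a linear differential operator in $\dot g_{ab}$. This equation defines $\Tcal^{ab}$ uniquely, as a real symmetric quadratic concomitant of $\varphi$ and $\bar\varphi$. In particular, it is gauge invariant.

Each monomial in $L$ contains at most four derivatives, distributed over $Z$, the tetrad, $\zeta$ and the metric. The variations of the tetrad and of $\zeta$ contain at most two derivatives of $\dot g_{ab}$. Hence $\Tcal_{ab}$ has order at most six.

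\emph{Step 3. Conservation.}
Let $\varphi$ satisfy the TSI. Then $L=0$ and $\Bform(\cdot,\varphi)=0$. Take $(\dot g,\dot Z)=(\Lie_Yg,\Lie_YZ)$ for an arbitrary vector field $Y^a$. By covariance, the left-hand side of \eqref{eq:firstvar} is $\nabla_a(LY^a)d\mu=0$. Therefore
\[
N^a[Y]=2\Tcal^{ab}Y_b+\vartheta^a[\Lie_Yg]-w^a[\varphi,\Lie_Y\varphi]
\]
satisfies $\nabla_aN^a[Y]=2Y_b\nabla_a\Tcal^{ab}$. Integrating this for all compactly supported $Y^a$ gives $\nabla_a\Tcal^{ab}=0$. It follows that $N^a[Y]$ is conserved for all $Y^a$, and is trivial by Lemma \ref{lem:wald}. For a Killing field, $\vartheta^a[\Lie_\nu g]=0$, which proves (2).

\emph{Step 4. Removing the trace.}
Under $g'\mapsto\Omega^2g'$, the function $\zeta$ of Step 1 is multiplied by $\Omega^{2/3}$. The conformal wave operator $\square+4\Lambda$ maps weight $-1$ to weight $-3$. Hence the scalar $z$ and the metric $\check g$ defined from $g'$ by
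\[
z=-\frac{4}{3M}\zeta^{9/2}(\square+4\Lambda)\zeta^{-3/2}+\frac{\zeta}{\bar\zeta}+5,\qquad
\check g=\Bigl|\frac{Mz}{\zeta}\Bigr|^3g'
\]
are conformally invariant. On Kerr, a holomorphic function $f(\zeta)$ satisfies
\[
-\Sigma\,\square f=(\zeta\bar\zeta-M\zeta-M\bar\zeta)f''+2(\bar\zeta-M)f' .
\]
Taking $f=\zeta^{-3/2}$ gives $z=\zeta/M$, so that $\check g=g$ on Kerr.

Now replace the density $L(g',Z)d\mu_{g'}$ by $L(\check g,Z)d\mu_{\check g}$. The new density is covariant, and it agrees with the old one at the Kerr metric, so Steps 2 and 3 apply to it. It is unchanged by conformal variations of $g'$ at fixed $Z$, so its stress-energy tensor is trace-free. Since $\check g$ depends on four derivatives of $g'$, the order is at most ten.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Equation \eqref{eq:firstvar} determines $\Tcal_{ab}$ by a finite calculation. We have not expanded it in components. The identity for the Noether current in Step 3 is the standard one, cf. \cite{IW}. Step 1 is what makes it available here.
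\item One may also obtain conserved tensors by inserting a Debye potential metric, built from $\dot\Psi_0$ or $\dot\Psi_4$, in the quadratic part of the Einstein tensor. That construction returns the ordinary energy of the transformed perturbation. The tensor $\Tcal_{ab}$, like $V_{ab}$, is instead the stress-energy tensor of the TSI themselves.
\end{enumerate}
\end{remark}

\subsection{The flux of $\Tcal_{ab}$}
It remains to show that the conservation law is non-trivial. We work in the Kinnersley tetrad, in which $\varphi_4$ is Teukolsky's variable of spin weight $-2$. A separated mode with real frequency $\omega\neq0$ has the form
\[
e^{-i\omega t+im\phi}S(\theta)\,q(r)\exp\Bigl(i\int\frac{K}{\Delta}\,dr\Bigr),\qquad
K=\omega(r^2+y),\qquad y=a^2-\frac{am}{\omega},
\]
where we normalize $\int_{S^2}|S|^2=1$. The radial equation of \cite{Teu} becomes
\begin{equation}\label{eq:radial}
\Delta q''+2(iK-r+M)q'-(6i\omega r+\lambda)q=0 .
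\end{equation}
The separation constant $\lambda$ is real, and tends to $(\ell-1)(\ell+2)$ as $a\omega\to0$.

The mode is \emph{outgoing} if $q$ has an asymptotic expansion $\sum_{k\ge0}c_kr^{3-k}$ at infinity. Such expansions may be differentiated term by term. The energy flux of the mode is $|c_0|^2/(4\pi\omega^2)$, and outgoing modes of $\dot\Psi_0$ are $O(r^{-5})$, see \cite{Teu}. The squared Teukolsky-Starobinsky constant \cite{TP} is the polynomial
\[
|C|^2=\lambda^2(\lambda+2)^2-8\omega^2y\lambda(5\lambda+6)+96a^2\omega^2\lambda+144\omega^4y^2+144M^2\omega^2 .
\]

\begin{proposition}\label{prop:flux}
Consider a solution of the linearized vacuum Einstein equation for which $\dot\Psi_0$ and $\dot\Psi_4$ are finite sums of outgoing modes with real non-zero frequencies. The time-averaged outward flux of $\Tcal_{ab}\xi^b$ through a surface of constant $r$ is
\begin{equation}\label{eq:flux}
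\sum\ \frac{\pi}{4}\,\frac{\partial|C|^2}{\partial\lambda}\cdot\frac{|c_0|^2}{4\pi\omega^2},
\end{equation}
where the sum is over the modes of $\varphi_4$. In particular, the current $\Tcal_{ab}\xi^b$ is non-trivial.
\end{proposition}
\begin{proof}
The flux of a trivial current over a time interval is a boundary term which stays bounded, so its time average is zero. We may therefore use $\half w^a[\varphi,\partial_t\varphi]$. By conservation, the averaged flux is independent of $r$, and we compute it as $r\to\infty$.

The vectors $m^a$ and $\xi^a$ have no radial component, while $l^r=1$ and $n^r=-\Delta/(2\Sigma)$. Since $\varphi_0$ and its $\tho'$ derivatives are $O(r^{-1})$, we get
\[
\Sigma\,w^r[\varphi,\partial_t\varphi]=\RePart\,[\bar\varphi_4,\partial_t\varphi_4]_{\tho}+O(r^{-2}).
\]
This is to be integrated against $\sin\theta\,d\theta\,d\phi$ and averaged in $t$. On a mode, $\tho$ acts as $d/dr$ on $q$. Cross terms with different $(\omega,m)$ average to zero. Those with equal $(\omega,m)$ vanish by orthogonality of the spheroidal harmonics. Each mode thus contributes $\half\RePart(-i\omega B)$, where
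\[
B=\lim_{r\to\infty}[\bar q,q]_{d/dr}=6(\bar c_3c_0-\bar c_0c_3)-2(\bar c_2c_1-\bar c_1c_2).
\]
Here we used that the bracket is constant on cubic polynomials, and that the terms with $k\ge4$ contribute $O(r^{-1})$.

Inserting the expansion in \eqref{eq:radial} gives
\begin{align*}
-2i\omega c_1&=\lambda c_0,\\
-4i\omega c_2&=(\lambda+2)c_1+6(M-i\omega y)c_0,\\
-6i\omega c_3&=(\lambda+2)c_2-4i\omega yc_1-6a^2c_0 .
\end{align*}
By homogeneity we may take $c_0=1$. Then
\[
c_1=\frac{i\lambda}{2\omega},\qquad \RePart c_2=\frac{3y}{2}-\frac{\lambda(\lambda+2)}{8\omega^2},\qquad
6\omega\ImPart c_3=(\lambda+2)\RePart c_2+2\lambda y-6a^2 .
\]
Since $B=-12i\ImPart c_3-4c_1\RePart c_2$, we find
\[
-i\omega B=\frac{\lambda(\lambda+1)(\lambda+2)}{2\omega^2}-2(5\lambda+3)y+12a^2
=\frac{1}{8\omega^2}\frac{\partial|C|^2}{\partial\lambda}.
\]
This proves \eqref{eq:flux}.

For the last claim, apply the Debye potential construction \cite{Wald:debye} to one outgoing mode, cf. \cite[(34)]{WKD}. The result is a real, time-periodic solution of the kind considered here. Its $\varphi_4$ is a non-zero multiple of the given mode, plus a multiple of the outgoing mode with parameters $(-\omega,-m)$ and the same $\lambda$. The factor $\partial_\lambda|C|^2$ is the same for both. For fixed $\ell\ge2$ and $m$, it tends to $4\lambda(\lambda+1)(\lambda+2)>0$ as $\omega\to0$. The averaged flux is therefore non-zero for small $\omega$, which is impossible for a trivial current.
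\end{proof}

\end{document}
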